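\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,esint,times}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\capp}{\operatorname{Cap}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Harmonic measure and Hausdorff measure: a short proof]{A short proof of the singularity of harmonic measure with respect to Hausdorff measure of codimension smaller than one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Omega\subset\R^{n+1}$, $n\geq2$, be any open set and let $s>n$. We show that harmonic measure and the Hausdorff measure $\HH^s$ are mutually singular on each set $E\subset\partial\Omega$ with $\HH^s(E)<\infty$. This contains a theorem of Tolsa, who assumed a local capacity density condition and asked whether it can be dropped. The proof rests on Jensen's formula and on one application of Harnack's inequality in a ball.
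\end{abstract}

\maketitle

\section{Introduction}

This note concerns the behavior of harmonic measure on sets of finite $\HH^s$ measure in $\R^{n+1}$, for $s>n$. Given an open set $\Omega\subset\R^{n+1}$ and a pole $p\in\Omega$, the harmonic measure $\omega=\omega^p$ is the measure on $\partial\Omega$ which represents the value at $p$ of the Perron solution of the Dirichlet problem. If $\Omega$ is unbounded we keep only its part on the finite boundary, so that its mass may be less than $1$.

In the plane, $\omega$ is carried by a set of dimension at most $1$. This is due to Makarov \cite{Mak} for simply connected domains and to Jones and Wolff \cite{JW} in general. For $n\geq2$, Wolff's snowflakes \cite{Wolff} show that the dimension of $\omega$ can exceed $n$, while Bourgain \cite{Bourgain} proved that it stays away from $n+1$. Colbrook and Sadeghi \cite{CS} and Badger and Jain \cite{BJ} have recently bounded it by $n+e^{-2}$.

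One may then ask whether $\omega$ can be equivalent to $\HH^s$ on a non-trivial set, for some $s>n$. For $s=n$ this happens in any smooth domain, and it forces the set to be rectifiable \cite{AHM3TV}. For $s>n$, Azzam and Mourgoglou \cite{AM} ruled it out in uniform domains, under a non-degeneracy condition. Tolsa \cite[Theorem 1.1]{Tolsa} ruled it out in any open set, for sets $E\subset\partial\Omega$ with $\HH^s(E)<\infty$ that satisfy the local capacity density condition (CDC): for some $c_E,r_E>0$,
$$\capp(B(x,r)\setminus\Omega)\geq c_E\,r^{n-1}\quad\mbox{ whenever $x\in E$ and $0<r\leq r_E$},$$
where $\capp$ is the Newtonian capacity. Both papers ask whether a condition of this type is necessary.

We give a short proof of Tolsa's theorem, which makes no use of the CDC.

\begin{theorem}\label{teo1}
Let $n\geq2$ and $s>n$, let $\Omega\subset\R^{n+1}$ be open, and let $E\subset\partial\Omega$ satisfy $\HH^s(E)<\infty$. Then there is a Borel set $Z$ with $\HH^s(Z)=0$ and $\omega(E\setminus Z)=0$. In particular, if $\omega$ and $\HH^s$ are mutually absolutely continuous in $E$, then $\HH^s(E)=\omega(E)=0$.
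\end{theorem}

It follows at once from a statement on the upper density
$$\Theta^{s,*}(x,\omega)=\limsup_{r\to0}\frac{\omega(B(x,r))}{(2r)^s},$$
which is \cite[Theorem I]{AM}, for $n\geq 2$, without the uniformity and non-degeneracy hypotheses.

\begin{theorem}\label{teo2}
Let $n\geq2$ and $s>n$, and let $\Omega\subset\R^{n+1}$ be open. Then, for $\omega$-a.e.\ $x$, the density $\Theta^{s,*}(x,\omega)$ is either $0$ or $\infty$.
\end{theorem}

As far as we know, these statements are new in this generality. The closest result without a capacity assumption is that of Lloret and Tolsa \cite{LT}: if $\partial\Omega$ is compact, then $r\mapsto\omega(B(x,r))/r^n$ fails to be almost monotone at $\omega$-a.e.\ point where its lower limit is $0$. This excludes having $\omega(B(x,r))\approx r^s$ at \emph{all} small scales on a set of positive measure. A positive upper density, however, gives the lower bound only along a sequence of scales.

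The proof in \cite{Tolsa} combines an integral identity for the second derivatives of the Green function with a stopping time construction. The one in \cite{AM} uses tangent measures and limits of domains, and \cite{LT} uses Riesz transforms, the David--Mattila lattice and a rectifiability criterion. None of these tools is needed here. We prove a single inequality, Lemma \ref{lemkey}, and apply it at a density point.

Two of our ideas have precedents. The first is that, by Hopf's principle, harmonic measure is at least $n$-dimensional at a point where an interior ball touches the boundary. We take it from Azzam \cite[Lemma 4.1]{Azzam}, who used it for $s>n$ in domains with thick complement; a touching point argument, in a modified domain, also appears in \cite{LT}. The second is to bound averages of the Green function around its zeros by integrating the growth of $\omega$. This is Jensen's classical formula, and Gaussian versions of it are used for general domains in \cite[Lemma 2.2]{CS} and \cite[Lemma 2.2]{BJ}. What makes the present proof short is that our ball touches only a good subset of $\partial\Omega$, and need not lie in $\Omega$. The harmonic measure inside it is removed by adding its potential to the Green function.

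\section{Preliminaries}

Throughout, $n\geq2$, balls are open, and $\fint$ stands for the mean value with respect to Lebesgue measure on a ball, or to surface measure on a sphere. The notation $A\lesssim B$ means $A\leq CB$ with $C$ depending only on $n$ and $s$. We may assume that $\partial\Omega\neq\varnothing$, and we set $\delta=\dist(p,\partial\Omega)>0$.

\subsection{Measures}

We regard measures as outer measures, as in \cite{Mattila}, and we use two standard density theorems. Let $\mu$ be a finite Radon measure in $\R^{n+1}$. First, for every Borel set $K$,
\begin{equation}\label{eqleb}
\lim_{r\to0}\frac{\mu(B(x,r)\setminus K)}{\mu(B(x,r))}=0\quad\mbox{ for $\mu$-a.e.\ $x\in K$}
\end{equation}
\cite[Corollary 2.14]{Mattila}. Second, $\Theta^{s,*}(\cdot,\mu)$ is a Borel function and, for $A\subset\R^{n+1}$ and $0<\lambda<\infty$,
\begin{align}
\Theta^{s,*}(\cdot,\mu)\leq\lambda\mbox{ on $A$}\quad&\Longrightarrow\quad\mu(A)\leq2^s\lambda\,\HH^s(A),\label{eqd1}\\
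\Theta^{s,*}(\cdot,\mu)\geq\lambda\mbox{ on $A$}\quad&\Longrightarrow\quad\mu(A)\geq\lambda\,\HH^s(A)\label{eqd2}
\end{align}
\cite[Theorem 6.9]{Mattila}. In these statements it is immaterial whether balls are open or closed.

\subsection{Newtonian potentials and harmonic measure}

Write $U\mu(x)=\int|x-\xi|^{1-n}\,d\mu(\xi)$ and
$$g(x)=|x-p|^{1-n}-U\omega(x),\qquad x\in\R^{n+1}\setminus\{p\}.$$
In $\Omega$, this is a constant multiple of the Green function with pole at $p$. Since $\omega$ is the balayage of the Dirac mass at $p$ onto $\Omega^c$, we have $U\omega\leq|\cdot-p|^{1-n}$ everywhere, with equality on $\Omega^c$ outside a polar set. Moreover, $\omega$ vanishes on polar sets. These classical facts hold for every open set; see \cite[Chapter IV]{Landkof} or \cite[Sections 5.7, 6.5 and 6.9]{AG}. Thus
\begin{equation}\label{eqg}
0\leq g<\infty\;\mbox{ in $\R^{n+1}\setminus\{p\}$},\qquad\mbox{and}\qquad g=0\quad\mbox{$\omega$-a.e.}
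\end{equation}
We will need no other property of harmonic measure.

Recall also Newton's formula: for all $x,\xi\in\R^{n+1}$ and $r>0$,
\begin{equation}\label{eqnewton}
\fint_{\partial B(x,r)}|\cdot-\xi|^{1-n}=\max(r,|x-\xi|)^{1-n}.
\end{equation}

\begin{lemma}[Jensen's formula]
For $x\in\R^{n+1}$ and $0<r<|x-p|$,
\begin{equation}\label{eqjensen}
\fint_{\partial B(x,r)}g=g(x)+(n-1)\int_0^r\frac{\omega(B(x,u))}{u^n}\,du.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqnewton},
$$\fint_{\partial B(x,r)}g-g(x)=\int_{B(x,r)}\big(|x-\xi|^{1-n}-r^{1-n}\big)\,d\omega(\xi)=(n-1)\int_{B(x,r)}\int_{|x-\xi|}^r\frac{du}{u^n}\,d\omega(\xi).$$
Now exchange the order of integration.
\end{proof}

In particular, $g(x)\leq\fint_{B(x,r)}g$ for $0<r<|x-p|$.

\section{The key estimate and the main idea}

\subsection{The key estimate}

\begin{lemma}[Key estimate]\label{lemkey}
Let $K\subset\partial\Omega$ be closed, let $x\in K$, and let $0<\tau<r<\delta/2$. Then
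\begin{equation}\label{eqkey}
\frac{\omega(B(x,r/2))}{r^n}\lesssim\frac1\tau\,\sup_{z\in K}\fint_{B(z,2\tau)}g\;+\;\frac{\omega(B(x,2r)\setminus K)}{\tau^n}.
\end{equation}
\end{lemma}

\begin{proof}
Denote by $m$ the supremum in \eqref{eqkey}, and note that $|x-p|>2r$. Keeping only the range $r/2<u<r$ in \eqref{eqjensen}, we see that the mean of $g$ on $\partial B(x,r)$ is at least $r^{1-n}\omega(B(x,r/2))$. So there is some $y\in\partial B(x,r)$ with $g(y)\geq r^{1-n}\omega(B(x,r/2))$, and it suffices to show that
\begin{equation}\label{eqgoal}
\frac\tau r\,g(y)\lesssim m+\tau^{1-n}\,\omega(B(x,2r)\setminus K).
\end{equation}

Let $z$ be a point of $K$ nearest to $y$, and put $\rho=|y-z|\leq r$. Since $g\geq0$,
\begin{equation}\label{eqnear}
\fint_{B(w,\tau)}g\leq2^{n+1}\fint_{B(z,2\tau)}g\leq2^{n+1}m\quad\mbox{ whenever $|w-z|\leq\tau$.}
\end{equation}
If $\rho\leq\tau$, we take $w=y$ and obtain $g(y)\leq2^{n+1}m$, which gives \eqref{eqgoal}.

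Suppose that $\rho>\tau$. The ball $B=B(y,\rho)$ is contained in $B(x,2r)\setminus K$. The function
$$h=g+U(\omega|_B)=|\cdot-p|^{1-n}-U(\omega|_{B^c})$$
is harmonic in $B$, and $h\geq g\geq0$. Let $w$ be the point of the segment $[y,z]$ with $|w-z|=\tau$. Then $|w-y|=\rho-\tau$, and Harnack's inequality in $B$ yields
$$h(w)\geq\frac{\rho^{n-1}(\rho-|w-y|)}{(\rho+|w-y|)^n}\,h(y)\geq2^{-n}\,\frac\tau\rho\,h(y)\geq2^{-n}\,\frac\tau r\,g(y).$$
On the other hand, $B(w,\tau)\subset B$, and by \eqref{eqnewton} the mean of $|\cdot-\xi|^{1-n}$ on $B(w,\tau)$ is at most $\frac{n+1}2\,\tau^{1-n}$ for every $\xi$. Hence, by the mean value property and \eqref{eqnear},
$$h(w)=\fint_{B(w,\tau)}g+\fint_{B(w,\tau)}U(\omega|_B)\lesssim m+\tau^{1-n}\,\omega(B).$$
The last two displays give \eqref{eqgoal}.
\end{proof}

\subsection{The strategy of the proof}

Write $s=n+a$, with $a>0$. If $\omega$ has growth $O(r^s)$ at a zero of $g$, then by Jensen's formula the averages of $g$ around that point are $O(r^{1+a})$. We will take for $K$ a set where this bound is uniform, and choose $\tau=tr$ with $t$ small. Measured in units of $r^a$, the first term on the right of \eqref{eqkey} is then $O(t^a)$; this is where $s>n$ matters. For fixed $t$, the second term is negligible as $r\to0$ at a density point of $K$. So the bound $\omega(B(x,r))=O(r^s)$ improves to $o(r^s)$ almost everywhere.

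\section{Proof of Theorems \ref{teo1} and \ref{teo2}}

\subsection{Proof of Theorem \ref{teo2}}

Let $a=s-n$ and
$$X=\{x\in\partial\Omega:\,g(x)=0,\;\Theta^{s,*}(x,\omega)<\infty\}.$$
In view of \eqref{eqg}, we have to show that $\Theta^{s,*}(x,\omega)=0$ for $\omega$-a.e.\ $x\in X$. For each integer $M\geq1$, let
$$K_M=\Big\{z\in\partial\Omega:\,\fint_{B(z,r)}g\leq M\,r^{1+a}\;\mbox{ for all $0<r<\delta$}\Big\}.$$
This set is closed, because $g$ is locally integrable and so its mean on $B(z,r)$ is continuous in $z$.

If $x\in X$, then, as $\omega$ is finite, there is $C_x<\infty$ such that $\omega(B(x,u))\leq C_x\,u^s$ for all $u>0$. By \eqref{eqjensen}, the mean of $g$ on $\partial B(x,r)$ is at most $(n-1)\,C_x\,r^{1+a}$ for all $0<r<\delta$. The same bound follows for the mean on $B(x,r)$, and so $X\subset\bigcup_MK_M$.

Applying \eqref{eqleb} to each $K_M$, we find that for $\omega$-a.e.\ $x\in X$ there is some $M$ such that $x\in K_M$ and
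$$\omega(B(x,2r)\setminus K_M)=o\big(\omega(B(x,2r))\big)=o(r^s)\quad\mbox{ as $r\to0$.}$$
Fix such $x$ and $M$, and let $0<t<1$. We use Lemma \ref{lemkey} with $K=K_M$ and $\tau=tr$, and divide by $r^a$:
$$\frac{\omega(B(x,r/2))}{r^s}\lesssim M\,t^a+t^{-n}\,\frac{\omega(B(x,2r)\setminus K_M)}{r^s}\quad\mbox{ for $0<r<\delta/2$.}$$
Letting $r\to0$, we get $\Theta^{s,*}(x,\omega)\lesssim M\,t^a$. Since $a>0$ and $t$ is arbitrary, $\Theta^{s,*}(x,\omega)=0$.
\qed

\subsection{Proof of Theorem \ref{teo1}}

Let $Z=\{x:\Theta^{s,*}(x,\omega)=\infty\}$ and $E_0=\{x\in E:\Theta^{s,*}(x,\omega)=0\}$. Letting $\lambda\to\infty$ in \eqref{eqd2} gives $\HH^s(Z)=0$. Letting $\lambda\to0$ in \eqref{eqd1} gives $\omega(E_0)=0$, because $\HH^s(E)<\infty$. By Theorem \ref{teo2},
$$\omega(E\setminus Z)=\omega(E_0)=0.$$
If $\omega$ and $\HH^s$ are mutually absolutely continuous in $E$, then also $\omega(E\cap Z)=0$ and $\HH^s(E\setminus Z)=0$. Therefore $\HH^s(E)=\omega(E)=0$.
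\qed

\end{document}
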